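\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\blacksquare$\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\tens}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Cochain Twists and the Maximal Rate of\\ Complex Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Wang and Xia that a complex orthogonal design with
$2m-1$ or $2m$ columns has rate at most $(m+1)/2m$. The entries may be arbitrary
linear combinations of the variables and their conjugates, and the columns may
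have different norms. The bounds previously available were $3/4$ for equal norms
and $4/5$ in general. We then show that a design of maximal rate carries a
$\Z_2^n$-grading, where $n$ is the number of columns. A cochain twist reduces
its classification to a commutative problem. As a result, the least delay at
maximal rate is $\binom{2m}{m-1}$, doubled when $n\equiv2\pmod 4$, and every
design of maximal rate with equal column norms is a direct sum of copies of a
single one. For four columns this is a part of the multiplication of the
octonions.
\end{abstract}

\section{Introduction}

Following Alamouti's code for two transmit antennas \cite{Ala}, Tarokh,
Jafarkhani and Calderbank \cite{TJC} based a theory of space-time block codes on
\emph{complex orthogonal designs}. These are $p\times n$ matrices $O(z)$, with
entries complex linear combinations of $z_1,\ldots,z_k,\bar z_1,\ldots,\bar z_k$,
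such that
\begin{equation}\label{cod}
O(z)^*O(z)=(|z_1|^2+\cdots+|z_k|^2)\,I_n .
\end{equation}
In a \emph{generalised} design the right hand side is $\sum_i|z_i|^2D_i$, with
$D_i$ positive definite diagonal matrices. Here $n$ is the number of antennas,
$p$ is called the \emph{delay} and $k/p$ the \emph{rate}. The two basic problems
are to find the greatest rate for a given $n$, and the least delay at that rate.
They belong to a Hermitian version of Hurwitz's problem on compositions of
quadratic forms \cite{Sha}. As there, the square case $p=n$ is governed by
Clifford modules \cite{TH}, and the difficulty is in the rectangular case.

Put $m=\lceil n/2\rceil$. Both problems have been solved for \emph{monomial}
designs, also called designs without linear processing, which obey (\ref{cod})
with entries $0,\pm z_i,\pm\bar z_i$. Liang \cite{Lia} showed that their greatest
rate is $(m+1)/2m$; see also \cite{LFX} for constructions. Adams, Karst and
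Pollack \cite{AKP} and Adams, Karst and Murugan \cite{AKM} found the least delay
at this rate, and Li and Kan \cite{LK} described the structure of the extremal
matrices. These arguments follow the positions of the individual variables in the
matrix, so they do not apply once linear combinations are allowed. In that case,
for $n\ge3$, Liang and Xia \cite{LX} excluded rate $1$, and Wang and Xia
\cite{WX} bounded the rate by $3/4$ under (\ref{cod}) and by $4/5$ for
generalised designs. They conjectured that $(m+1)/2m$ is the true bound. To our
knowledge their estimates, which do not improve as $n$ grows, have remained the
best ones. The restriction on coefficients is not obviously harmless, for in
Hurwitz's problem itself the answer depends on the coefficients allowed
\cite{ZZ}.

In this paper we solve both problems without restriction on the coefficients, and
for generalised designs. We prove that
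\begin{equation}\label{main}
\frac kp\le\frac{m+1}{2m},
\end{equation}
and that for $n\ge3$ equality is possible exactly when
\[
p=c\binom{2m}{m-1},\qquad 2k=c\binom{2m}{m},
\]
where $c$ is a positive integer which must be even if $n\equiv2\pmod4$. Under
(\ref{cod}) there is one design for each such $c$, up to a change of variables
and a unitary change of rows.

One step of our classification uses a cochain twist, as in the work of Akrami and
Majid \cite{AM}. They study
algebras obtained by inserting a cochain $F$ into a product, and use the fact
that this is a `gauge equivalence', so that a problem can be solved for the
untwisted commutative algebra and the answer carried back. The octonions and the
Clifford algebras arise in this way from group algebras of $\Z_2^n$
\cite{AlbMa,AlbMa2}. Twisted group algebras have been used to construct square
identities \cite{LMO}, and Morier-Genoud and Ovsienko \cite{MO} obtained monomial
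designs of maximal rate from them. Thus the existence of the extremal designs is
not new. We use twisting in the other direction, to show that there are no
others.

A general design comes with no
grading. In Section~3 we attach to any design certain chains of subspaces which take
the place of a grading. They suffice to prove (\ref{main}), which is
Theorem~\ref{rate}. In Section~4.1 we show that equality forces a true
$\Z_2^n$-grading. In Section~4.2 we untwist by the Clifford cochain, after which
the design can be trivialised. All that remains is the sign of the square of the
volume element, and this accounts for the exceptional case $n\equiv2\pmod4$. The
outcome is Theorems~\ref{class} and~\ref{delay}. Section~5 gives examples and
consequences. The preliminary Section~2 fixes notation and proves the result on
twisting that we need. The proofs use only linear algebra.

Let us end with the count which motivates Section~3. It is a rearrangement of the
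kind of counting used in \cite{Lia}. In a monomial design, give each nonzero entry
the weight $\max(m-\nu,0)$, where $\nu$ is the number of nonzero entries to its
left. A row then has weight at most $1+2+\cdots+m$. On the other hand each
variable $z_i$ occurs once in every column, either plain or conjugated.
Orthogonality implies that at a plain occurrence $\nu$ is at most the number of
earlier conjugated occurrences, and vice versa. Now take an $m\times m$ board,
read the columns of the design from left to right, and delete a row of the board
at each plain occurrence of $z_i$ and a column at each conjugated one. The weight
of an occurrence is at least the number of squares it deletes, and $2m-1$ steps
clear the board. Hence $m^2k\le\frac12m(m+1)p$. Lemmas~\ref{rows}
and~\ref{board} are the two halves of this count for subspaces in arbitrary
position.

\section{Preliminaries: designs, cochains and gauge equivalence}

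All vector spaces are finite dimensional, and Hermitian inner products are
antilinear in the first argument. We always write $m=\lceil n/2\rceil$. It is
convenient to regard the columns of $O(z)$ as real-linear maps.

\begin{defi}
A \emph{design} with $n$ columns consists of a real vector space $Y_\R$ of
dimension $d\ge1$, a complex Hilbert space $Z$ of dimension $p$, and injective
real-linear maps $T_1,\ldots,T_n:Y_\R\to Z$ such that
\[
\ip{T_jx}{T_lx}=0,\qquad\forall x\in Y_\R,\quad j\ne l .
\]
Its \emph{rate} is $d/2p$ and its \emph{delay} is $p$. It is \emph{normalised} if
$\|T_jx\|$ does not depend on $j$, in which case we take this common value as a
Euclidean norm $\|x\|$ on $Y_\R$.
\end{defi}

With $Y_\R=\C^k$ and $d=2k$, every generalised complex orthogonal design is a
design in this sense, and those obeying (\ref{cod}) are normalised. We allow a
little more, since the forms $\|T_jx\|^2$ need not be simultaneously diagonal.
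Two designs are \emph{equivalent} if they are related by a real-linear
isomorphism of the spaces $Y_\R$ and a unitary map of the spaces $Z$. Direct sums
are formed column by column. Any selection of the columns, in any order, is again
a design.

Let $Y=Y_\R\tens\C$, with conjugation $y\mapsto\bar y$, and extend each $T_j$ to a
complex-linear map $Y\to Z$. From now on dimensions are complex, so $\dim Y=d$.
We put
\[
K_j=\ker T_j,\qquad L_j=\overline{K_j},\qquad R_j=T_jY,\qquad P_j=R_j^\perp ,
\]
and write $\Pi_j$ for the orthogonal projection of $Z$ onto $R_j$.

\begin{lm}\label{basic}
In any design, for $j\ne l$ and $y,y'\in Y$,
\begin{equation}\label{skew}
\ip{T_jy}{T_ly'}=-\ip{T_j\bar y'}{T_l\bar y}.
\end{equation}
Moreover $K_j\cap L_j=0$ and $T_lL_j\subseteq P_j$. If the design is normalised
then $K_j\perp L_j$, and $T_j/\sqrt2$ is isometric on $L_j$.
\end{lm}
\proof For real $y,y'$ we get (\ref{skew}) by polarisation. Both sides are
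antilinear in $y$ and linear in $y'$, so it holds in general. The space
$K_j\cap L_j$ is stable under conjugation, hence spanned by real vectors, hence
zero by injectivity. If $y'\in L_j$ then the right hand side of (\ref{skew})
vanishes for all $y$, so $T_ly'\in P_j$. In the normalised case polarisation also
gives
\[
\ip{T_jy}{T_jy'}+\ip{T_j\bar y'}{T_j\bar y}=2\ip y{y'} .
\]
For $y'\in L_j$ the second term vanishes. Taking $y\in K_j$ and $y\in L_j$ in turn
gives the last two statements.
\eproof

Next we recall the twist. Identify $\Z_2^n$ with the subsets of $\{1,\ldots,n\}$
under symmetric difference. We write $l$ for $\{l\}$ and $S^c$ for the complement
of $S$. The Clifford cochain \cite{AlbMa2} and the twisted product on the group
algebra are
\[
F(S,U)=(-1)^{\#\{(i,j)\in S\times U\,:\,i>j\}},\qquad e_Se_U=F(S,U)\,e_{S+U}.
\]
Since $F$ is a bicharacter this product is associative. We have $e_j^2=1$ and
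$e_je_l=-e_le_j$ for $j\neq l$, and the volume element $\omega=e_1\cdots e_n$
obeys
\begin{equation}\label{volume}
\omega^2=(-1)^{n(n-1)/2}.
\end{equation}
We take the $e_S$ to be orthonormal. A design will not give us a module over this
algebra, but only three consecutive degrees of one.

\begin{defi}
Let $1\le s\le n-1$. A \emph{ladder} at level $s$ is a family of Hilbert spaces
$V_S$, for $|S|\in\{s-1,s,s+1\}$, with unitary maps $\tau_l:V_S\to V_{S\cup l}$
for $l\notin S$ and $|S|\in\{s-1,s\}$. It is \emph{commuting} or
\emph{anticommuting} according as $\tau_j\tau_l=\tau_l\tau_j$ or
$\tau_j\tau_l=-\tau_l\tau_j$ on $V_Q$, for all $|Q|=s-1$ and all distinct
$j,l\notin Q$.
\end{defi}

The twist of a ladder has the same spaces, with $\tau_l$ replaced on $V_S$ by
$F(l,S)\tau_l$. This operation is its own inverse and does not change
isomorphisms between ladders. Since
\[
F(j,Q\cup l)F(l,Q)=-F(l,Q\cup j)F(j,Q),
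\]
it interchanges commuting and anticommuting ladders. This is the form of gauge
equivalence which we need.

\begin{prop}\label{gauge}
Every anticommuting ladder is unitarily isomorphic to one of the form
$V_S=E\tens e_S$, $\tau_l(v\tens e_S)=v\tens e_le_S$, for a Hilbert space $E$.
\end{prop}
\proof After twisting we have a commuting ladder, and we must find unitaries
$g_S:E\to V_S$ with $\tau_lg_S=g_{S\cup l}$.

Call two $s$-element sets adjacent if they have the form $S=Q\cup l$,
$S'=Q\cup j$ with $j\ne l$. For such sets let $u_{S'S}:V_S\to V_{S'}$ be
$\tau_l^{-1}\tau_j$, which passes through $V_{S\cup S'}$. By commutativity it is
also $\tau_j\tau_l^{-1}$, which passes through $V_Q$. Three mutually adjacent
sets either lie in a common $(s+1)$-element set or contain a common
$(s-1)$-element set. Using the corresponding description of $u$, we get in both
cases
\begin{equation}\label{triangle}
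u_{S''S'}\,u_{S'S}=u_{S''S}.
\end{equation}

Fix an $s$-element set $S_0$ and put $E=V_{S_0}$, $g_{S_0}=\mathrm{id}$. We define
$g_S$ for $|S|=s$ by induction on the distance $r=|S\setminus S_0|$, in such a way
that $u_{S'S}g_S=g_{S'}$ for all adjacent sets of distance at most $r$. Let $S$
have distance $r\ge1$. Its neighbours of distance $r-1$ are the sets
$S'=(S\setminus a)\cup b$ with $a\in S\setminus S_0$ and $b\in S_0\setminus S$.
Two of these with the same $a$ or the same $b$ are adjacent. By (\ref{triangle})
and the induction hypothesis, $g_S:=u_{SS'}g_{S'}$ is therefore independent of
$(a,b)$.

It remains to consider adjacent sets $S$ and $(S\setminus a)\cup a'$, both of
distance $r$. By (\ref{triangle}) it is enough to find a common neighbour of
distance $r-1$. If $a,a'\notin S_0$ we take $(S\setminus a)\cup b$ with
$b\in S_0\setminus S$. Otherwise $a,a'\in S_0$, and we take
$(S\setminus x)\cup a'$ with $x\in S\setminus S_0$. This completes the induction.

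Finally put $g_{S\cup l}=\tau_lg_S$ and $g_Q=\tau_l^{-1}g_{Q\cup l}$ on the levels
$s+1$ and $s-1$. The two descriptions of $u$ show that these do not depend on the
choices made.
\eproof

\section{The rate of a complex orthogonal design}

We begin with our substitute for a grading. It is the familiar uncrossing
operation, which replaces two subspaces by their sum and intersection, applied
one subspace at a time.

\begin{defi}
Let $U_1,U_2,\ldots$ be subspaces of a vector space $V$. For $t,l\ge0$ we define
subspaces $U^t_{(l)}$ by $U^0_{(l)}=0$, by $U^t_{(0)}=V$ for $t\ge1$, and by
\begin{equation}\label{chain}
U^t_{(l)}=U^{t-1}_{(l-1)}+\bigl(U^t_{(l-1)}\cap U_l\bigr),\qquad t,l\ge1 .
\end{equation}
\end{defi}

By induction on $l$ we have
$U^{t-1}_{(l)}\subseteq U^{t-1}_{(l-1)}\subseteq U^t_{(l)}$, so for each $l$ these
spaces increase with $t$. For example,
\[
U^1_{(1)}=U_1,\qquad U^2_{(1)}=V,\qquad U^1_{(2)}=U_1\cap U_2,\qquad
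U^2_{(2)}=U_1+U_2 .
\]
If all the $U_j$ are spanned by subsets of one basis, then $U^t_{(l)}$ is spanned
by the basis vectors which are missing from fewer than $t$ of $U_1,\ldots,U_l$.
We apply the construction to the subspaces $K_j$ and $L_j$ of $Y$ and $P_j$ of
$Z$.

\begin{lm}\label{rows}
For any design and any $t\ge1$,
\[
\sum_{l=1}^n\dim T_lL^t_{(l-1)}\le tp .
\]
If $n\ge2$ and equality holds for $t=1$, then $\Pi_1\Pi_2=\Pi_2\Pi_1$ and
$T_2L_1=R_2\cap P_1$.
\end{lm}
\proof By (\ref{chain}), for $u\ge1$,
\[
\dim P^u_{(l)}=\dim P^{u-1}_{(l-1)}+\dim\bigl(P^u_{(l-1)}\cap P_l\bigr)
-\dim\bigl(P^{u-1}_{(l-1)}\cap P_l\bigr).
\]
Put $h_l=\sum_{u=1}^t\dim P^u_{(l)}$. Summing over $u$ and using $P_l=\ker\Pi_l$
we get
\[
h_{l-1}-h_l=\dim P^t_{(l-1)}-\dim\bigl(P^t_{(l-1)}\cap P_l\bigr)
=\dim\Pi_lP^t_{(l-1)} .
\]
Since $h_0=tp$ and $h_n\ge0$, we have $\sum_l\dim\Pi_lP^t_{(l-1)}\le tp$.

Now fix $l$. By Lemma~\ref{basic}, $T_lL_j\subseteq P_j$ for $j<l$. Induction on
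$j$ in (\ref{chain}) then gives $T_lL^u_{(j)}\subseteq P^u_{(j)}$ for all $u$ and
all $j<l$. As $\Pi_lT_l=T_l$, it follows that
\begin{equation}\label{incl}
T_lL^t_{(l-1)}\subseteq\Pi_lP^t_{(l-1)},
\end{equation}
which proves the inequality.

If equality holds for $t=1$ then (\ref{incl}) is an equality for $t=1$, $l=2$.
Thus $\Pi_2P_1=T_2L_1\subseteq P_1$. Being self-adjoint and preserving $P_1$, the
projection $\Pi_2$ commutes with $\Pi_1$, and then $\Pi_2P_1=R_2\cap P_1$.
\eproof

The second half of the count uses no inner product. This is why columns of
different norms cause no difficulty.

\begin{lm}\label{board}
Let $K_l,L_l$, for $1\le l\le 2m-1$, be any subspaces of a $d$-dimensional space
$Y$ with $K_l\cap L_l=0$. Then
\[
\sum_{l=1}^{2m-1}\sum_{t=1}^m\left(
\dim\frac{L^t_{(l-1)}}{L^t_{(l-1)}\cap K_l}+
\dim\frac{K^t_{(l-1)}}{K^t_{(l-1)}\cap L_l}\right)\ge m^2d .
\]
If $m\ge2$ and equality holds, then $Y=K_1\oplus L_1$ and
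\begin{equation}\label{tight}
(L_1+L_2)\cap(K_1+K_2)=(L_1\cap K_2)+(K_1\cap L_2).
\end{equation}
\end{lm}
\proof For $0\le l\le2m-1$ put
\[
B_l=\{(t,u):1\le t,u\le m,\ t+u\ge l+2\},\qquad
\Phi_l=\sum_{(t,u)\in B_l}\dim\bigl(L^t_{(l)}\cap K^u_{(l)}\bigr).
\]
Then $\Phi_0=m^2d$, while $B_{2m-1}$ is empty and $\Phi_{2m-1}=0$. So it suffices
to bound $\Phi_{l-1}-\Phi_l$ by the inner sum in the statement.

Fix $l$ with $1\le l\le 2m-1$. For $t,u\ge0$ let
$A^{t,u}=L^t_{(l-1)}\cap K^u_{(l-1)}$ and
\[
\alpha(t,u)=\dim A^{t,u},\qquad\beta(t,u)=\dim(A^{t,u}\cap K_l),\qquad
\gamma(t,u)=\dim(A^{t,u}\cap L_l).
\]
These vanish if $t=0$ or $u=0$. Since $K_l\cap L_l=0$, the function
$\delta=\alpha-\beta-\gamma$ is nonnegative. For $t,u\ge1$ we see from
(\ref{chain}) that
\begin{equation}\label{three}
L^t_{(l)}\cap K^u_{(l)}\supseteq
A^{t-1,u-1}+(A^{t-1,u}\cap K_l)+(A^{t,u-1}\cap L_l).
\end{equation}
The chains increase, so $A^{t-1,u}\cap A^{t,u-1}=A^{t-1,u-1}$. Hence the last two
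summands are independent modulo the first, and their images modulo the first have
dimensions $\beta(t-1,u)-\beta(t-1,u-1)$ and $\gamma(t,u-1)-\gamma(t-1,u-1)$.
Therefore
\[
\dim\bigl(L^t_{(l)}\cap K^u_{(l)}\bigr)\ge
\beta(t-1,u)+\gamma(t,u-1)+\delta(t-1,u-1).
\]
We sum this over $B_l$. If $(t,u)\in B_{l-1}$, then $(t+1,u)\in B_l$ when $t<m$,
and $(t,u+1)\in B_l$ when $u<m$, and $(t+1,u+1)\in B_l$ when both hold. Thus
\[
\Phi_l\ge\sum_{B_{l-1},\ t<m}\beta(t,u)+\sum_{B_{l-1},\ u<m}\gamma(t,u)
+\sum_{B_{l-1},\ t,u<m}\delta(t,u).
\]
On the other hand $\Phi_{l-1}$ is the sum of $\beta+\gamma+\delta$ over $B_{l-1}$.
Only terms with $t=m$ or $u=m$ survive the subtraction, and we obtain
\begin{equation}\label{drop}
\Phi_{l-1}-\Phi_l\le\sum_{t=1}^m(\gamma+\delta)(t,m)
+\sum_{u=1}^m(\beta+\delta)(m,u)-\delta(m,m).
\end{equation}
The last term is present because the two sums count $\delta(m,m)$ twice. Now
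$(\gamma+\delta)(t,m)=(\alpha-\beta)(t,m)$ is the dimension of the image of
$A^{t,m}$ in $Y/K_l$, which is at most that of the image of $L^t_{(l-1)}$.
Likewise $(\beta+\delta)(m,u)$ is at most the dimension of the image of
$K^u_{(l-1)}$ in $Y/L_l$. This proves the inequality.

Suppose that equality holds. Then for every $l$ we have $\delta(m,m)=0$ in
(\ref{drop}), and (\ref{three}) is an equality for all $(t,u)\in B_l$. For $l=1$
we have $A^{m,m}=Y$, so the first statement says $Y=K_1\oplus L_1$. For $l=2$ we
have $(2,2)\in B_2$, and $A^{1,1}=0$, $A^{1,2}=L_1$, $A^{2,1}=K_1$. The second
statement then gives (\ref{tight}).
\eproof

\begin{thm}\label{rate}
Every design with $2m-1$ or $2m$ columns obeys $md\le(m+1)p$. In particular, a
complex orthogonal design, generalised or not and with arbitrary coefficients,
has rate at most $(m+1)/2m$.
\end{thm}
\proof We keep the first $2m-1$ columns. In Lemma~\ref{board} the first quotient
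is isomorphic to $T_lL^t_{(l-1)}$. The second has the same dimension, since
conjugation interchanges the $K_j$ with the $L_j$. Together with
Lemma~\ref{rows} for $t=1,\ldots,m$ this gives
\begin{equation}\label{both}
m^2d\le2\sum_{t=1}^m\sum_{l=1}^{2m-1}\dim T_lL^t_{(l-1)}\le2\sum_{t=1}^mtp=m(m+1)p ,
\end{equation}
as required.
\eproof

\section{Designs of maximal rate as cochain twists}

In this section $n\ge3$, so that $m\ge2$. We call a design \emph{maximal} if
$md=(m+1)p$. We call a subset $S$ of $\{1,\ldots,n\}$ a \emph{middle set} if
$|S|=m$ or $|S|=n-m$. For either parity of $n$ there are $\binom{2m}m$ middle
sets.

\subsection{Recovery of the grading}

\begin{prop}\label{grading}
A maximal design has a direct decomposition $Y=\bigoplus Y_S$ over the middle
sets, and an orthogonal decomposition $Z=\bigoplus Z_U$ over the sets with
$|U|\in\{m+1,n-m+1\}$, with the following properties.

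(i) $\overline{Y_S}=Y_{S^c}$, and $T_lY_S=0$ for $l\in S$.

(ii) All the summands $Y_S$ and $Z_U$ have one dimension $c$.

(iii) If $n$ is even, or if the design is normalised, then $T_l$ maps $Y_S$
isomorphically onto $Z_{S\cup l}$ for $l\notin S$.

(iv) If the design is normalised then the $Y_S$ are mutually orthogonal, and the
maps in (iii) are $\sqrt2$ times unitary maps.
\end{prop}
\proof Any two columns $j\ne l$ can be placed first in a list of $2m-1$ columns,
and for this list both inequalities in (\ref{both}) are equalities. So the
equality statements of Lemmas~\ref{rows} and~\ref{board} apply to every ordered
pair of columns. In particular $Y=K_j\oplus L_j$ for all $j$.

Let $N_j$ be the projection onto $K_j$ along $L_j$. The image of
$N_j-N_l=(1-N_l)-(1-N_j)$ lies in both $K_j+K_l$ and $L_j+L_l$. By (\ref{tight})
it lies in $(L_j\cap K_l)+(K_j\cap L_l)$, on which $N_j+N_l=1$. Hence
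\[
0=(N_j+N_l-1)(N_j-N_l)=N_lN_j-N_jN_l .
\]
The $\Pi_j$ also commute, by Lemma~\ref{rows}. Thus $Y$ is the direct sum and $Z$
the orthogonal sum of the joint eigenspaces
\[
Y_S=\bigcap_{j\in S}K_j\cap\bigcap_{j\notin S}L_j,\qquad
Z_U=\bigcap_{j\in U}R_j\cap\bigcap_{j\notin U}P_j ,
\]
where for the moment $S$ and $U$ are arbitrary subsets. Statement (i) is clear.

The map $T_l:L_l\to R_l$ is an isomorphism. For $j\ne l$ we have
$L_j=(L_j\cap K_l)\oplus(L_j\cap L_l)$, so it carries $L_l\cap L_j$ onto
$T_lL_j=R_l\cap P_j$. Let $l\notin S$. Intersecting over all $j\notin S\cup l$, we
find that $T_l$ restricts to an isomorphism
\begin{equation}\label{triang}
\bigoplus_{S'\subseteq S}Y_{S'}\longrightarrow\bigoplus_{S'\subseteq S}Z_{S'\cup l}.
\end{equation}
By induction on $|S|$, this gives $\dim Y_S=\dim Z_{S\cup l}$ whenever
$l\notin S$.

A nonempty set $U$ can be written as $S\cup l$ with $l\notin S$ in $|U|$ ways.
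Using this, and then averaging over $S$ and $S^c$, we get
\[
p-\dim Z_\emptyset=\sum_S\frac{n-|S|}{|S|+1}\dim Y_S
=\sum_S\left(\frac{(n+1)(n+2)}{2(|S|+1)(n-|S|+1)}-1\right)\dim Y_S .
\]
The last coefficient equals $m/(m+1)$ for the middle sets and is strictly greater
for all others. Since $p=md/(m+1)$, we conclude that $Z_\emptyset=0$ and that
$Y_S=0$ unless $S$ is a middle set. Hence $Z_U=0$ unless
$|U|\in\{m+1,n-m+1\}$.

If $S,S'$ are adjacent then $\dim Y_S=\dim Z_{S\cup S'}=\dim Y_{S'}$. Any two sets
of the same size are joined by a sequence of adjacent sets, and conjugation
interchanges the sizes $m$ and $n-m$. This proves (ii).

If $n$ is even, a proper subset of a middle set is not a middle set. For a middle
set $S$ each side of (\ref{triang}) then has just one nonzero summand, which gives
(iii). If the design is normalised, Lemma~\ref{basic} shows that the $Y_S$ are
mutually orthogonal and that $T_l/\sqrt2:L_l\to R_l$ is unitary. By
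(\ref{triang}) for $S$ and for its proper subsets, and by taking orthogonal
complements, it carries $Y_S$ onto $Z_{S\cup l}$. This proves (iii) and (iv).
\eproof

\subsection{Untwisting and the least delay}

We record the structure just obtained.

\begin{defi}
A \emph{graded design} of multiplicity $c\ge1$ consists of $c$-dimensional Hilbert
spaces $Y_S$ and $Z_U$, indexed as in Proposition~\ref{grading}, antiunitary maps
$Y_S\to Y_{S^c}$, $y\mapsto\bar y$, with $\bar{\bar y}=y$, and unitary maps
$\tau_l:Y_S\to Z_{S\cup l}$ for $l\notin S$, such that
\begin{equation}\label{gskew}
\ip{\tau_jy}{\tau_ly'}=-\ip{\tau_j\bar y'}{\tau_l\bar y},\qquad
y\in Y_{Q\cup l},\quad y'\in Y_{Q\cup j},
\end{equation}
whenever $j,l\notin Q$ are distinct and $Q\cup l$ is a middle set.
\end{defi}

By Proposition~\ref{grading} and (\ref{skew}), a maximal normalised design gives a
graded design with $\tau_l=T_l/\sqrt2$.

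Conversely, given a graded design, let $Y$ and $Z$ be the orthogonal sums and
$Y_\R$ the fixed space of the conjugation. On $Y_S$ put $T_l=\sqrt2\,\tau_l$ if
$l\notin S$ and $T_l=0$ otherwise. For $y\in Y_S$ and $y'\in Y_{S'}$ both sides of
(\ref{skew}) vanish unless $S=Q\cup l$ and $S'=Q\cup j$ for some $Q$ not containing
$j,l$. So (\ref{gskew}) implies (\ref{skew}), and $\ip{T_jx}{T_lx}=0$ for real $x$.
The components of a real vector obey $\|x_S\|=\|x_{S^c}\|$, whence
$\|T_lx\|^2=2\sum_{S\not\ni l}\|x_S\|^2=\|x\|^2$. We thus have a normalised design.
Its dimensions are
\begin{equation}\label{size}
d=c\binom{2m}m,\qquad p=c\binom{2m}{m-1},
\end{equation}
so it is maximal. Let $c_n=2$ if $n\equiv2\pmod4$, and $c_n=1$ otherwise.

\begin{thm}\label{class}
For each $n\ge3$ there is a monomial design $\CO_n$, with dimensions (\ref{size})
for $c=c_n$, such that every maximal normalised design with $n$ columns is
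equivalent to a direct sum of copies of $\CO_n$. The multiplicity of any graded
design is a multiple of $c_n$.
\end{thm}
\proof We classify graded designs. Fix $s\in\{m,n-m\}$ and form a ladder at level
$s$ as follows. Put $V_S=Y_S$ for $|S|=s$ and $V_U=Z_U$ for $|U|=s+1$, with the
given maps $\tau_l$. For $|Q|=s-1$ let $V_Q$ be the conjugate Hilbert space of
$Z_{Q^c}$, with elements $\bar z$. For $l\notin Q$ define $\tau_l\bar z$ to be the
unique $y\in Y_{Q\cup l}$ such that $\tau_l\bar y=z$. This is a unitary map
$V_Q\to V_{Q\cup l}$. Putting $y=\tau_l\bar z$ and $y'=\tau_j\bar z'$ in
(\ref{gskew}) we get
\[
\ip{\tau_j\tau_l\bar z}{\tau_l\tau_j\bar z'}=-\ip{z'}{z}=-\ip{\bar z}{\bar z'} .
\]
Both composites are unitary, so $\tau_j\tau_l=-\tau_l\tau_j$ and the ladder is
anticommuting.

We apply Proposition~\ref{gauge} for each value of $s$, and retain the two upper
levels. We may then assume that
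\[
Y_S=E_s\tens e_S,\qquad Z_U=E_s\tens e_U,\qquad\tau_l(v\tens e_S)=v\tens e_le_S,
\]
for $|S|=s$, $|U|=s+1$ and $l\notin S$, where $\dim E_s=c$. Only the conjugation
remains to be found. Since $e_S\omega=\pm e_{S^c}$, it has the form
\[
\overline{v\tens e_S}=\sigma_S(v)\tens e_S\omega
\]
for some antiunitary maps $\sigma_S:E_s\to E_{n-s}$. Take $y=v\tens e_le_Q$ and
$y'=v'\tens e_je_Q$. The left hand side of (\ref{gskew}) is then $-\ip v{v'}$. As
$e_j^2=e_l^2=1$, we have
\[
\tau_j\bar y'=\sigma_{Q\cup j}(v')\tens e_Q\omega,\qquad
\tau_l\bar y=\sigma_{Q\cup l}(v)\tens e_Q\omega .
\]
So (\ref{gskew}) says that
$\ip{\sigma_{Q\cup j}v'}{\sigma_{Q\cup l}v}=\ip v{v'}$ for all $v,v'$, that is,
$\sigma_{Q\cup j}=\sigma_{Q\cup l}$. It is therefore equivalent to
$\sigma_S=\sigma_s$ depending only on $s=|S|$. By (\ref{volume}), the condition
$\bar{\bar y}=y$ becomes
\begin{equation}\label{sigma}
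\sigma_{n-s}\sigma_s=(-1)^{n(n-1)/2}.
\end{equation}
Conversely, any spaces $E_s$ with antiunitary maps obeying (\ref{sigma}) define a
graded design by these formulae.

If $n$ is odd, the data amount to one antiunitary map $E_m\to E_{m-1}$. A choice
of orthonormal basis of $E_m$ splits them into $c$ isomorphic summands of
multiplicity one. If $n=2m$ we have a single antiunitary operator $\sigma$ on
$E_m$ with $\sigma^2=(-1)^m$. For $m$ even it has an orthonormal basis of fixed
vectors, and again we get $c$ isomorphic summands of multiplicity one. For $m$ odd
we have $v\perp\sigma v$ for all $v$, and there is an orthonormal basis of the
form $v_1,\sigma v_1,v_2,\sigma v_2,\ldots$. Then $c$ is even and we get $c/2$
isomorphic summands of multiplicity two. In each case the summand exists, and we
let $\CO_n$ be the corresponding design.

Finally, these choices give an orthonormal basis of $Y$ which the conjugation
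permutes up to sign, without fixed points because $S\neq S^c$. Choose one vector
$b$ from each pair. The real vectors are
$x=2^{-1/2}\sum_b(z_bb+\bar z_b\bar b)$ with $z_b\in\C$, and
$\|x\|^2=\sum_b|z_b|^2$. Every coordinate of $T_lx$ is $0$, $\pm z_b$ or
$\pm\bar z_b$, so $\CO_n$ is monomial.
\eproof

For columns of different norms the maps $T_l:Y_S\to Z_{S\cup l}$ need not be
multiples of unitaries. The sign in (\ref{sigma}) can still be detected on
determinants.

\begin{thm}\label{delay}
Let $n\ge3$. A design with $n$ columns, rate $(m+1)/2m$ and delay $p$, not
necessarily normalised, exists if and only if $p$ is a positive multiple of
$c_n\binom{2m}{m-1}$.
\end{thm}
\proof Direct sums of copies of $\CO_n$ give existence. Conversely,
Proposition~\ref{grading}(ii) shows that (\ref{size}) holds for some integer $c$.
It remains to show that if $n$ is even and $c$ is odd, then $c_n=1$.

Choose any Euclidean structure on $Y_\R$. This makes each $Y_S$ a Hilbert space
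and the conjugation antiunitary. Consider the lines $\hat Y_S=\Lambda^cY_S$ and
$\hat Z_U=\Lambda^cZ_U$, with the induced inner products and conjugations. By
Proposition~\ref{grading}(iii) we have isomorphisms
$\hat T_l:\hat Y_S\to\hat Z_{S\cup l}$. We apply (\ref{skew}) to bases of
$Y_{Q\cup l}$ and $Y_{Q\cup j}$ and take determinants. The result is
\[
\ip{\hat T_jy}{\hat T_ly'}=(-1)^c\ip{\hat T_j\bar y'}{\hat T_l\bar y},\qquad
y\in\hat Y_{Q\cup l},\quad y'\in\hat Y_{Q\cup j}.
\]
Now multiply each map $\hat T_l:\hat Y_S\to\hat Z_{S\cup l}$ by the positive number
which makes it unitary. For unit vectors $y,y'$ this replaces each side of the
equation by its phase, so the equation still holds. As $c$ is odd, we have a
graded design of multiplicity one. Hence $c_n=1$ by Theorem~\ref{class}.
\eproof

\section{Examples}

We first work out the smallest cases of Section~4, and then restate the bound for
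two related kinds of composition formula.

\subsection{Octonions}

For $n=4$ we have $E_2=\C$ and $\overline{e_S}=e_S\omega$. Writing $e_{ij}=e_ie_j$,
the real vectors $x$ are given by
\[
\sqrt2\,x=z_1e_{12}-\bar z_1e_{34}+z_2e_{13}+\bar z_2e_{24}+z_3e_{14}-\bar z_3e_{23}.
\]
With the rows labelled $123,124,134,234$, we obtain the well-known design of rate
$3/4$,
\[
\CO_4=\begin{pmatrix}
-\bar z_3&-z_2&z_1&0\\
\bar z_2&-z_3&0&z_1\\
-\bar z_1&0&-z_3&z_2\\
0&-\bar z_1&-\bar z_2&-\bar z_3
\end{pmatrix}.
\]
On the other hand, left multiplication by an imaginary unit $i$ makes the
octonions a complex Hilbert space $Z$ of dimension $4$. Let $o_1,\ldots,o_4$ be an
orthonormal basis, and let $Y_\R$ be the real orthogonal complement of $1$ and $i$.
Left multiplication by a unit vector $x\in Y_\R$ is an isometry anticommuting with
that by $i$, so it is antiunitary. Hence $T_jx=xo_j$ is a normalised design with
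$d=6$ and $p=4$. By Theorem~\ref{class} it is equivalent to $\CO_4$. Thus every
normalised design of rate $3/4$ with four columns is a direct sum of copies of
this part of the octonion product.

\subsection{Small numbers of columns}

Theorems~\ref{rate} and~\ref{delay} give the following optimal values among all
designs.
\[
\begin{array}{l|cccccccc}
n&3&4&5&6&7&8&9&10\\ \hline
\text{greatest rate}&3/4&3/4&2/3&2/3&5/8&5/8&3/5&3/5\\
\text{least delay at that rate}&4&4&15&30&56&56&210&420
\end{array}
\]
The first line improves the bounds of \cite{WX} for every $n\ge5$ in the
normalised case, and for every $n\ge3$ in the generalised case.

Normalisation is needed in Theorem~\ref{class}. Indeed, take $\CO_n\oplus\CO_n$ and
double the first column of the second summand. The result is maximal, but
$\|T_1x\|/\|T_2x\|$ is not constant. It is therefore not equivalent to a normalised
design, even after rescaling the columns. For such designs we have determined the
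possible sizes but not the equivalence classes.

\subsection{Hermitian compositions and amicable designs}

\begin{cor}
For $n\ge3$ and $k\ge1$, let $p(n,k)$ be the least $p$ for which there is an
identity
\[
\bigl(|w_1|^2+\cdots+|w_n|^2\bigr)\bigl(|z_1|^2+\cdots+|z_k|^2\bigr)
=|f_1|^2+\cdots+|f_p|^2,
\]
with each $f_r$ complex-linear in $w$ and real-linear in $z$. Then
\[
\frac{2m}{m+1}\,k\le p(n,k)<\frac{2m}{m+1}\,k+c_n\binom{2m}{m-1},
\]
with equality on the left if and only if $k$ is a multiple of
$\frac12c_n\binom{2m}m$.
\end{cor}
\proof Writing $f=O(z)w$, the identity is equivalent to (\ref{cod}). The lower
bound and the case of equality are Theorems~\ref{rate} and~\ref{class}. For the
upper bound, take the smallest direct sum of copies of $\CO_n$ with at least $k$
variables and set the surplus variables to zero.
\eproof

Finally, let $A(x)$ and $B(y)$ be real $p\times n$ matrices, linear in
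$x\in\R^a$ and $y\in\R^b$ respectively. Suppose that $A^TA$ and $B^TB$ are diagonal
with positive definite quadratic forms as diagonal entries, and that the matrices
are \emph{amicable}, meaning $A^TB=B^TA$. Then $(A+iB)^*(A+iB)=A^TA+B^TB$, so
$A+iB$ is a design with $d=a+b$. Theorem~\ref{rate} gives
\[
a+b\le\frac{m+1}m\,p ,
\]
and for $n\ge3$ the real and imaginary parts of $\CO_n$ attain this bound.

\end{document}
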